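\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{A valuative proof that geometric quotients\\ are algebraic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a scheme $X$ of finite type over a Noetherian scheme $S$, and a
surjective universally open $S$-morphism $X\to Y$.
We give a short proof that $Y$ is of finite type as soon as it is reduced or
Noetherian. The proof rests on the compactness of the space of valuation rings
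of a field, and treats all Noetherian bases at once.

The same argument, with one Noetherian induction, yields in full Hashimoto's
version of Fogarty's theorem: a universal strict orbit space for a flat group
scheme of finite type is of finite type, and invariants of coherent sheaves are
coherent. It also applies to flat and to proper surjections.
\end{abstract}

\section{Introduction}

Building on work of Fogarty \cite{Fogarty}, Hashimoto established the following
finiteness theorem for quotients \cite[Theorem~1.2]{Hashimoto}.

\begin{thm}[Hashimoto]\label{quotient.thm}
Suppose that a flat group scheme $G$ of finite type over a Noetherian scheme $S$
acts on an $S$-scheme $X$ of finite type, and that $\varphi:X\to Y$ is a
universal strict orbit space. Then $Y$ is of finite type over $S$, and
$(\varphi_*\cF)^G$ is coherent on $Y$ for every coherent $(G,\cO_X)$-module
$\cF$.
\end{thm}

Here a $(G,\cO_X)$-module is a $G$-linearized $\cO_X$-module. A $G$-invariant
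$S$-morphism $\varphi:X\to Y$ is a \emph{universal strict orbit space} if
\begin{itemize}
\item[(a)] both $\varphi$ and the map $G\times_SX\to X\times_YX$,
$(g,x)\mapsto(gx,x)$, are surjective;
\item[(b)] $\varphi$ is universally submersive, that is, $Y$ has the quotient
topology, and this persists after every base change $Y'\to Y$;
\item[(c)] $\cO_Y\to\varphi_*\cO_X$ is injective.
\end{itemize}

Our aim is a simpler proof of this theorem. The core of \cite{Hashimoto} is its
Theorem~2.3, which involves no group. It is the case of the next statement in
which $Y$ is reduced and $S$ is universally catenary and Nagata.

\begin{thm}\label{main.thm}
Let $X$ be of finite type over a Noetherian scheme $S$, and let
$\varphi:X\to Y$ be an $S$-morphism which is surjective and universally open.
If $Y$ is reduced or Noetherian, then it is of finite type over $S$.
\end{thm}

The proof has two steps. First, a subalgebra $B$ of a field is finitely generated
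provided that a finitely generated algebra can be inserted between $B$ and each
valuation ring $V\supset B$ (Proposition~\ref{criterion.thm}). Second, if the
field is algebraically closed, then every $V$-point of $Y=\Spec B$ lifts to $X$
(Lemma~\ref{section.thm}). The coordinates of the lift generate the algebra to be
inserted. These two steps also prove the coherence in
Theorem~\ref{quotient.thm}, and they apply to flat and to proper morphisms
(Corollaries~\ref{flat.thm} and~\ref{proper.thm}).

For comparison, the proof in \cite{Hashimoto} normalizes a birational model of
$Y$, and then uses Onoda's dimension formula for non-Noetherian rings
\cite{Onoda} and Chevalley's criterion for universal openness. It passes to
Theorem~\ref{quotient.thm} by a double induction that calls on
\cite[Proposition~1]{Fogarty}. Finally it reaches non-excellent bases through
Onoda's local criterion for finite generation, completion, and descent.
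We need none of these. Our main tools are Tychonoff's theorem, the going-down
theorem, and the finiteness of $H^0$ for projective schemes.

The closest later work is Alper's \cite[Theorem~6.2.1]{Alper}, which shows that
$Y$ is of finite type if $Y$ is Noetherian and $\varphi$ is universally
submersive. It generalizes Hashimoto's theorem on pure subalgebras \cite{Pure},
and both proofs depend on the flattening theorem of Raynaud and Gruson \cite{RG}.
Alper's theorem does not apply directly to an orbit space, or to a reduced $Y$,
since these are not known in advance to be Noetherian. As in his proof, we finish
by means of a projective scheme over a finitely generated subalgebra. We obtain
that scheme from compactness instead of flattening, and his theorem comes out as
a corollary. The compactness theorem and its use with projective models go back
to Zariski \cite{Zariski}, \cite[Ch.~VI, \S17]{ZS}. The underlying picture, a
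cover refined by an open cover of a proper scheme, is that of Voevodsky
\cite[Theorem~3.1.9]{Voevodsky} and Rydh \cite[\S3]{Rydh}, although we do not use
their structure theorems.

\section{Main theorem --- reduced or Noetherian targets}

In this section $R$ denotes a Noetherian ring. A \emph{valuation ring of a field}
$\Omega$ is a subring that contains $x$ or $x^{-1}$ for each
$x\in\Omega^\times$; we allow $\Omega$ itself. We use the following three
textbook results.
\begin{itemize}
\item[(V)] Every local subring of a field is dominated by a valuation ring of
that field \cite[Theorem~10.2]{CRT}.
\item[(F)] If $W$ is projective over a Noetherian ring $A$, then $H^0(W,\cO_W)$
is a finite $A$-module \cite[III.5.2]{Hartshorne}.
\item[(GD)] Going-down holds for an integral extension of domains whose smaller
ring is integrally closed \cite[Theorem~9.4]{CRT}.
\end{itemize}

We begin with the criterion for finite generation. Only the case $B'=B$ is
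needed before Section~3.

\begin{prp}\label{criterion.thm}
Let $\Omega$ be an $R$-algebra which is a field, and let $B\subset B'$ be
$R$-subalgebras of $\Omega$. Assume that every valuation ring of $\Omega$
containing $B$ has a finite subset $E$ with $B'\subset R[E]$. Then $B'$ is a
finite module over a finitely generated $R$-subalgebra $A$ of $B$.
\end{prp}

\begin{proof}
Identify the set of subsets of $\Omega$ with the compact space $\{0,1\}^\Omega$.
The valuation rings form a closed subspace, because each instance of their axioms
involves only finitely many elements of $\Omega$. By hypothesis, this subspace is
covered by the open sets
\[
\{V\mid b\notin V\}\quad(b\in B),\qquad
\{V\mid E\subset V\}\quad(E\subset\Omega^\times\text{ finite},\ B'\subset R[E]).
\]
Take a finite subcover, given by $b_1,\dots,b_m$ and $E_1,\dots,E_r$, and put
$A=R[b_1,\dots,b_m]\subset B$. Then every valuation ring of $\Omega$ containing
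$A$ contains some $E_j$.

Write $\bigcup_jE_j=\{e_1,\dots,e_n\}$. Let $W$ be the closure, with its reduced
structure, of the image of
$(e_1,\dots,e_n):\Spec\Omega\to(\mathbb P^1_A)^n$. This is an integral
projective $A$-scheme. Its standard charts are the spectra of the subrings
$A[e_1^{\delta_1},\dots,e_n^{\delta_n}]$ of $\Omega$, where
$\delta_i\in\{1,-1\}$.

Let $w\in W$. By (V), some valuation ring $V$ of $\Omega$ dominates $\cO_{W,w}$.
It contains $A$, hence some $E_j$. If an element $e\in E_j$ were not in
$\cO_{W,w}$, then $e^{-1}$ would lie in the maximal ideal of $\cO_{W,w}$, and so
in that of $V$, contradicting $e\in V$. Thus $B'\subset R[E_j]\subset\cO_{W,w}$.
We conclude that
\[
B'\subset\bigcap_{w\in W}\cO_{W,w}=H^0(W,\cO_W).
\]
As $A$ is Noetherian, (F) shows that $B'$ is a finite $A$-module.
\end{proof}

The next lemma is familiar from the theory of the $h$-topology; compare
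\cite{GK}. We prove it directly, by Noether normalization.

\begin{lmm}\label{section.thm}
Let $V$ be a valuation ring of an algebraically closed field, and let
$f:T\to\Spec V$ be locally of finite type. If a point of the generic fiber
specializes to a point of the closed fiber, then $f$ has a section. In
particular, $f$ has a section if it is open and surjective.
\end{lmm}

\begin{proof}
Monic polynomials over $V$ split into linear factors over $V$. Hence the residue
field $k=V/\fm$ is algebraically closed, and a domain which is an integral
extension of $V$ equals $V$.

Replace $T$ by an affine neighborhood of the second point, and then by the
reduced closure of the first. Now $T=\Spec D$, where $D=V[c_1,\dots,c_n]$ is a
domain containing $V$ and $\fm D\ne D$. The Nullstellensatz gives a $V$-algebra
map $D\to k$. With a variable $z$ of degree one, form the graded domain
\[
H=V[z,c_1z,\dots,c_nz]\subset D[z].
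\]
Sending $z$ to $1$, we obtain a $V$-algebra map $\rho:H\to k$.

Choose $l_1,\dots,l_d\in H$, homogeneous of degree one and as few as possible,
such that $H$ is integral over $P=V[l_1,\dots,l_d]$. These elements are
algebraically independent over $V$. Otherwise $F(l_1,\dots,l_d)=0$ for a nonzero
form $F$ over $V$. Dividing by a coefficient of least value, we may assume that
$F\not\equiv0\pmod{\fm}$. As $k$ is infinite, $F(a_1,\dots,a_{d-1},1)$ is a unit
for suitable $a_i\in V$. The relation then makes $l_d$, and hence $H$, integral
over $V[l_1-a_1l_d,\dots,l_{d-1}-a_{d-1}l_d]$, contrary to the choice of $d$.
So $P$ is a polynomial ring over $V$, and is therefore integrally closed.

Lift each $\rho(l_i)$ to $v_i\in V$. The prime ideal
$\fp=(l_1-v_1,\dots,l_d-v_d)$ of $P$ is contained in $\Ker\rho$. By (GD), there
is a prime $\fq\subset\Ker\rho$ of $H$ lying over $\fp$. The domain $H/\fq$ is
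integral over $P/\fp=V$, so it equals $V$. The resulting map $H\to V$ lifts
$\rho$, and so sends $z$ to a unit. It therefore extends to $H[z^{-1}]$, which
contains $D$. This gives the section.

Finally, suppose that $f$ is open and surjective. Take a point $t$ of the closed
fiber and an affine neighborhood $U$ of $t$. By openness, $t$ is in the closure
of the generic fiber of $U$. That fiber has finitely many irreducible components,
so the generic point of one of them specializes to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Since $X$ is of finite type over $S$, the morphism $\varphi$ is locally of finite
type. Applied to its base changes, Lemma~\ref{section.thm} gives the following.
\begin{itemize}
\item[(L)] If $V$ is a valuation ring of an algebraically closed field, then
every morphism $\Spec V\to Y$ lifts to $X$.
\end{itemize}
The topological space of $Y$ is Noetherian, being the image of $X$. We may thus
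work locally, with $S=\Spec R$ and $Y=\Spec B$.

Let $\fp$ be a prime of $B$, and $\Omega$ an algebraic closure of the fraction
field of $B/\fp$. For a valuation ring $V\supset B/\fp$ of $\Omega$, take a lift
$\Spec V\to X$ as in (L). Since $V$ is local, the lift factors through an affine
open subset $\Spec C$ of $X$. The image of $C$ in $V$ is a finitely generated
$R$-algebra containing $B/\fp$. By Proposition~\ref{criterion.thm}, $B/\fp$ is
finitely generated over $R$.

If $B$ is reduced, it embeds in the Noetherian $B$-module $\prod B/\fp$, where
$\fp$ runs over the finitely many minimal primes. So $B$ is Noetherian under
either hypothesis. It then has a finite filtration by ideals with successive
quotients isomorphic to $B/\fp_1,\dots,B/\fp_s$, for some primes $\fp_i$. Choose
a finitely generated $R$-subalgebra $A\subset B$ that maps onto every $B/\fp_i$.
The filtration shows that $B$ is a finite $A$-module, so $B$ is finitely
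generated over $R$.
\end{proof}

\begin{rem}
Some hypothesis on $Y$ is necessary. Over a field $k$, with $\epsilon^2=0$, the
inclusion $k+\epsilon k[x]\subset k[x,\epsilon]$ defines a universally open
surjection whose target is not Noetherian. For an orbit space, the group action
will be used to prove that $Y$ is Noetherian.
\end{rem}

\begin{crl}[{\cite[Corollary~2.6]{Hashimoto}}]\label{flat.thm}
Over a Noetherian scheme $S$, the target of a faithfully flat $S$-morphism
$\varphi:X\to Y$ is of finite type whenever the source is.
\end{crl}

\begin{proof}
The scheme $Y$ is quasi-compact, and each of its affine coordinate rings has a
faithfully flat Noetherian extension. So $Y$ is Noetherian. Then $\varphi$ is
flat and of finite presentation, hence universally open \cite[(2.4.6)]{EGA}, and
Theorem~\ref{main.thm} applies.
\end{proof}

\section{The general case}

We turn to Theorem~\ref{quotient.thm} and keep its notation. As before, the space
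of $Y$ is Noetherian, and we may take $S=\Spec R$ and $Y=\Spec B$. Write
$\sigma,p:G\times_SX\to X$ for the action and the projection. The projection is
flat and of finite presentation. So is $\sigma$, which differs from $p$ by an
automorphism of $G\times_SX$.

The first lemma is standard; see \cite[p.~6]{GIT} and \cite[\S3]{Hashimoto}.

\begin{lmm}\label{open.thm}
The morphism $\varphi$ is universally open. If $Z\subset X$ is a $G$-stable
closed subscheme and $B_0$ is the image of $B$ in $H^0(Z,\cO_Z)$, then
$Z\to\Spec B_0$ is surjective and universally open.
\end{lmm}

\begin{proof}
By (a), we have $\varphi^{-1}(\varphi(T))=\sigma(p^{-1}(T))$ for every subset $T$
of $X$. If $T$ is open, this set is open because $\sigma$ is an open map, and so
$\varphi(T)$ is open by (b). The same reasoning applies after any base change
$Y'\to Y$.

Taking $T=Z$ gives $\varphi^{-1}(\varphi(Z))=Z$, so $\varphi(Z)$ is closed by
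(b). It is also dense in the scheme-theoretic image $\Spec B_0$, hence equal to
it. Thus $Z\to X\times_Y\Spec B_0$ is a surjective closed immersion, and so a
universal homeomorphism. The second assertion now follows from the first.
\end{proof}

\begin{lmm}\label{domain.thm}
Let $Z\subset X$ be a $G$-stable closed subscheme such that $B_1=H^0(Z,\cO_Z)^G$
is a domain. Then $B_1$ is a Noetherian $B$-module.
\end{lmm}

\begin{proof}
Let $B_0\subset B_1$ be the image of $B$, let $K$ be its fraction field, and let
$\Omega$ be an algebraic closure of $K$. By Lemma~\ref{open.thm}, the generic
fiber $Z_K$ is nonempty, so there are $B_0$-morphisms $\Spec\Omega\to Z$. By (a),
any two of them are related by a point of $G$ over an extension of $\Omega$.
Hence they all induce the same $B_0$-algebra map $\iota:B_1\to\Omega$.

This map is injective. Indeed, if $\iota(b)=0$, then $b$ vanishes at every closed
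point of $Z_K$, and so is nilpotent on $Z_K$. Thus $cb^n=0$ for some $n\geq1$ and
some nonzero $c\in B_0$, which forces $b=0$. We identify $B_1$ with $\iota(B_1)$.

Let $V\supset B_0$ be a valuation ring of $\Omega$. Lemmas~\ref{open.thm}
and~\ref{section.thm} provide a $B_0$-morphism $\Spec V\to Z$, which factors
through an affine open subset $\Spec C$ of $Z$. The composite
$B_1\to C\to V\subset\Omega$ is $\iota$, so the image of $C$ is a finitely
generated $R$-algebra between $B_1$ and $V$. By Proposition~\ref{criterion.thm},
$B_1$ is a finite module over a Noetherian subring of $B_0$. It is therefore a
Noetherian $B$-module.
\end{proof}

What remains is a shortened form of the d\'evissage in \cite{Fogarty} and
\cite[Lemma~3.1]{Hashimoto}.

\begin{proof}[Proof of Theorem~\ref{quotient.thm}]
Since $G$ is flat, kernels, images and cokernels of maps of coherent
$(G,\cO_X)$-modules are again such modules, and $M(\cF)=H^0(X,\cF)^G$ is a left
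exact functor to $B$-modules. We claim that $M(\cF)$ is always Noetherian.

Suppose that $\cF$ is a counterexample. By the ascending chain condition on its
coherent subsheaves, we may pass to a quotient and assume that $M(\cF/\cF')$ is
Noetherian for every nonzero coherent $(G,\cO_X)$-submodule $\cF'$. Among the
nonzero $s\in M(\cF)$, choose one for which $\cJ=\Ker(s:\cO_X\to\cF)$ is maximal.
Then $\cJ$ defines a nonempty $G$-stable closed subscheme $Z$ with
$\cO_Z\cong\cO_Xs$, and we have an exact sequence
\[
0\to M(\cO_Z)\to M(\cF)\to M(\cF/\cO_Xs).
\]
If $b\in M(\cO_Z)$ is nonzero, then $bs\in M(\cF)$ is nonzero and is killed by
$\cJ$. By maximality its annihilator is exactly $\cJ$, which means that
multiplication by $b$ is injective on $\cO_Z$. So $M(\cO_Z)$ is a domain, and is
a Noetherian $B$-module by Lemma~\ref{domain.thm}. The last term of the sequence
is Noetherian as well. Hence so is $M(\cF)$, and this contradiction proves the
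claim.

By (c), $B$ is a submodule of $M(\cO_X)$, so it is a Noetherian ring.
Lemma~\ref{open.thm} and Theorem~\ref{main.thm} now show that $Y$ is of finite
type. Finally, $(\varphi_*\cF)^G$ is the kernel of an $\cO_Y$-linear map
$\varphi_*\cF\to(\varphi p)_*p^*\cF$. Both of these sheaves are quasi-coherent,
because $X$ and $G\times_SX$ are Noetherian. So $(\varphi_*\cF)^G$ is the sheaf
associated with the finite $B$-module $M(\cF)$, and is coherent.
\end{proof}

\section{Proper and subtrusive morphisms}

Let $X$ again be of finite type over a Noetherian scheme $S$. An $S$-morphism
$\varphi:X\to Y$ is \emph{universally subtrusive} if, after any base change,
every pair of points $y,y'$ of the target with $y'\in\overline{\{y\}}$ is the
image of a pair $x,x'$ with $x'\in\overline{\{x\}}$. This notion is due to
Picavet; see \cite[\S2]{Rydh}.

\begin{thm}\label{subtrusive.thm}
If $\varphi$ is universally subtrusive and $Y$ is reduced or Noetherian, then $Y$
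is of finite type over $S$.
\end{thm}

\begin{proof}
The morphism $\varphi$ is surjective, and it satisfies (L) by the first assertion
of Lemma~\ref{section.thm}. The proof of Theorem~\ref{main.thm} used nothing else
about $\varphi$.
\end{proof}

We recover Alper's theorem, as well as \cite[Theorem~4.2]{Hashimoto} without its
excellence hypothesis.

\begin{crl}\label{proper.thm}
The scheme $Y$ is of finite type over $S$ in each of the following cases.
\begin{itemize}
\item[\rm(1)] $\varphi$ is proper and surjective, and $Y$ is reduced or
Noetherian.
\item[\rm(2)] $\varphi$ is universally submersive, and $Y$ is Noetherian.
\end{itemize}
\end{crl}

\begin{proof}
In both cases $\varphi$ is universally subtrusive. In (1) this holds because
specializations lift along closed surjections. In (2) it is
\cite[Theorem~2.8]{Rydh}: a quasi-compact universally submersive morphism to a
locally Noetherian scheme is universally subtrusive.
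\end{proof}

\end{document}
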